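\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title[2D MHD with only magnetic diffusion, without symmetry]
{Almost Global Regularity and Relaxation to Shear Flows for the 2D MHD System with only Magnetic Diffusion, without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q35, 76E25, 76W05}
\keywords{MHD system, inviscid flow, large data, shear flows.}

\begin{abstract}
We study the two-dimensional inviscid MHD system with magnetic diffusion on the torus, with mean field $\mu e_2$ and no symmetry assumption. For arbitrarily large smooth data and $\mu\to\infty$, the classical lifespan exceeds every power of $\mu$. For $\mu=1$ and analytic data of size $\epsilon$, it exceeds $\exp(c\epsilon^{-1/3})$. In both cases the solution enters a very small neighbourhood of a steady shear flow and remains there, in $H^1$, for all time. With no restriction on the data or on $\mu\neq0$, every $H^1$ weak solution converges to a shear flow.
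\end{abstract}

\maketitle

\section{Introduction}

In liquid metals and in many plasmas, resistivity is far larger than viscosity. A basic model for such fluids is
\begin{equation}\label{mhd}
\begin{cases}
B_t+u\cdot\nabla B-\Delta B=B\cdot\nabla u,\\
u_t+u\cdot\nabla u+\nabla p=B\cdot\nabla B,\\
\nabla\cdot u=\nabla\cdot B=0,
\end{cases}
\qquad x\in\T^2=[-\pi,\pi]^2 ,
\end{equation}
where $u$ is the velocity, $B$ the magnetic field and $p$ the total pressure. The velocity can lose energy only through its coupling with $B$. We ask how much regularity and stability this coupling provides. Earlier work falls into three groups.

\smallskip
\noindent\textbf{1. Large data.}
Global $H^1$ weak solutions were constructed by Lei and Zhou \cite{LZ} and by Cao and Wu \cite{CW}. Smooth solutions are global if $-\Delta$ is replaced by $(-\Delta)^\beta$ with $\beta>1$ \cite{CWY,JZ}, or if a logarithmic viscosity is added \cite{YZ}. For \eqref{mhd} itself this is open. One obstacle is the mild ill-posedness of the vorticity equation in $L^\infty$ \cite{WuZ}.

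\smallskip
\noindent\textbf{2. Small data with zero mean field.}
Here $B$ decays exponentially. Wei and Zhang \cite{WZ} used this to prove global regularity, and Ye and Yin \cite{YY} extended the result to critical Besov spaces.

\smallskip
\noindent\textbf{3. Small data with nonzero mean field.}
Zhou and Zhu \cite{ZZ} obtained global classical solutions near $B=e_2$ under the assumption
\begin{equation}\label{sym}
u_1,\ B_2\ \text{ are even in }x_2,\qquad u_2,\ B_1\ \text{ are odd in }x_2 .
\end{equation}
See \cite{JXY} for further results with symmetry. The symmetry can be exchanged for a Diophantine condition on the mean field \cite{CZZ,Zhai,XJL}.

\smallskip
Both hypotheses in the third group serve the same purpose. For every profile $U$, the shear flow
\[
u=U(x_1)e_2,\qquad B=\mu e_2
\]
is a steady solution. Condition \eqref{sym} and the Diophantine condition each exclude these undamped states. Without them the velocity need not decay, and the standard energy estimate gives only a lifespan of order $1/\epsilon$ for data of size $\epsilon$. I do not know of a longer lifespan, or of a description of the long-time behaviour, for general data in this setting.

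This paper treats general data. Write $B=\mu e_2+b$. After a Galilean transformation, $u$ and $b$ have zero mean and
\begin{equation}\label{sys}
\begin{cases}
b_t+u\cdot\nabla b-\Delta b=b\cdot\nabla u+\mu\partial_2u,\\
u_t+u\cdot\nabla u+\nabla p=b\cdot\nabla b+\mu\partial_2b,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{cases}
\end{equation}
All data below are divergence free with zero mean. We write $\bar f$ for the average of $f$ in $x_2$, and $\tilde f=f-\bar f$.

A \emph{weak solution} is a distributional solution with $(u,b)\in L^\infty_{loc}([0,\infty);H^1)$ and $b\in L^2_{loc}([0,\infty);H^2)$. Such solutions exist for all $H^1$ data \cite{LZ,CW}. By the usual $L^2$ estimate, each of them agrees with the classical solution as long as the latter exists.

\begin{theorem}[Large data, strong field]\label{thm1}
Let $(u_0,b_0)\in C^\infty(\T^2)$ and $N\ge1$. There are $K$ and $\mu_0$ such that the following hold for $\mu\ge\mu_0$.
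\begin{enumerate}
\item[(i)] System \eqref{sys} has a classical solution on $[0,\mu^N]$.
\item[(ii)] There is a smooth profile $U$ with $\|Ue_2-\bar u_0\|_{H^5}\le\mu^{-1/2}$ such that every weak solution satisfies
\[
\|u(t)-Ue_2\|_{H^1}+\|b(t)\|_{H^1}\le\mu^{-N}\qquad\text{for all }t\ge K\log\mu .
\]
\item[(iii)] If the data satisfy \eqref{sym}, the classical solution is global and tends to zero in $H^3$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Small data]\label{thm2}
Let $\mu=1$. There is an absolute constant $c>0$ with the following property. Suppose that either
\begin{enumerate}
\item[(a)] $s\ge6$ is an integer and $\|(u_0,b_0)\|_{H^s}\le\epsilon\le\epsilon_0(s)$, in which case put $\delta_*=\epsilon^{s/6}$; or
\item[(b)] $\sum_k|k|e^{|k|}|(\hat u_0,\hat b_0)(k)|\le\epsilon\le\epsilon_0$, in which case put $\delta_*=\exp(-c\epsilon^{-1/3})$.
\end{enumerate}
Then \eqref{sys} has a classical solution on $[0,\delta_*^{-c}]$. Moreover, there is a profile $U$ such that every weak solution satisfies $\|u(t)-Ue_2\|_{H^1}+\|b(t)\|_{H^1}\le\delta_*$ for all $t\ge1/\epsilon$.
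\end{theorem}

\begin{theorem}[All data]\label{thm3}
Let $\mu\ne0$ and $(u_0,b_0)\in H^1$. For every weak solution there is $U_\infty\in H^1(\T)$ such that
\[
(u(t),b(t))\to(U_\infty e_2,0)\quad\text{in }H^\sigma\text{ as }t\to\infty,\quad\text{for every }\sigma<1 .
\]
\end{theorem}

Part (iii) of Theorem \ref{thm1} removes the smallness assumption of \cite{ZZ} when the field is strong. The other statements remove the symmetry. By part (ii), the limit $U_\infty e_2$ in a strong field is the $x_2$-average of the initial velocity, up to an error $O(\mu^{-1/2})$. The shear may be large, non-monotone, and unstable for the Euler equations.

\begin{remark}
These results fall short of global regularity without symmetry. They do not exclude a loss of smoothness after the times $\mu^N$ and $\delta_*^{-c}$. Beyond those times the control is in $H^1$ only.
\end{remark}

The proof rests on three observations.

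First, a shear flow feeds a perturbation $(v,b)$ through the stress $\int U'(v_1v_2-b_1b_2)$. This term is $\mu^{-1}$ times a time derivative, up to errors controlled by the dissipation. Together with the hidden dissipation of $\partial_2v$, obtained by the cross term used in \cite{ZZ}, this yields a Lyapunov functional in $H^1$ around every shear with $\|U\|_{W^{4,\infty}}^2\ll\mu$.

Second, a shear turns $\partial_2$-derivatives into $\partial_1$-derivatives but not conversely. Giving $\partial_1$ a small weight therefore makes its growth rate in higher norms as small as we wish.

Third, in a strong field every interaction between counter-propagating Alfv\'en waves oscillates rapidly. This freezes the shear and makes the remainder decay as if the fluid were viscous. The role of counter-propagating waves goes back to Bardos, Sulem and Sulem \cite{BSS}. Removing oscillatory terms by a corrector is the classical averaging method; see Schochet \cite{Sch}.

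\section{Preliminary}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product. If $f$ has zero $x_2$-average, $\partial_2^{-1}f$ is its primitive with zero $x_2$-average.

Let $v$ be divergence free with zero mean. Then $\bar v_1=0$ and $\nabla v_1=(-\partial_2v_2,\partial_2v_1)$. Since $v\cdot\nabla v=v_1\partial_1v+v_2\partial_2v$, the Poincar\'e and Sobolev inequalities give
\begin{equation}\label{poin}
\|\tilde v\|+\|v_1\|_{H^1}\lesssim\|\partial_2v\|,\qquad
\|v\cdot\nabla v\|_{L^{4/3}}\lesssim\|v\|_{H^1}\|\partial_2v\| .
\end{equation}

Fix a profile $U$ with zero mean, possibly $U=0$, and put $A=\|U\|_{W^{4,\infty}}$. Set $v=u-Ue_2$ and $w=(v,b)$. Then
\begin{equation}\label{pert}
\begin{aligned}
v_t+U\partial_2v+U'v_1e_2+\nabla p&=\mu\partial_2b+b\cdot\nabla b-v\cdot\nabla v,\\
b_t+U\partial_2b-U'b_1e_2-\Delta b&=\mu\partial_2v+b\cdot\nabla v-v\cdot\nabla b .
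\end{aligned}
\end{equation}
For $\omega=\partial_1v_2-\partial_2v_1$ and $j=\partial_1b_2-\partial_2b_1$ we have
\begin{equation}\label{vort}
\begin{aligned}
\omega_t+u\cdot\nabla\omega&=B\cdot\nabla j-U''v_1,\\
j_t+u\cdot\nabla j-\Delta j&=B\cdot\nabla\omega+U''b_1+Q(\nabla u,\nabla b),
\end{aligned}
\end{equation}
where $Q$ is a fixed bilinear form. We use the abbreviations
\[
X=\|\nabla b\|,\quad Y=\|\partial_2v\|,\quad Z=\|\nabla j\|,\quad R^2=\|\omega\|^2+\|j\|^2 .
\]
Thus $X\le Z$, $Z\simeq\|b\|_{H^2}$ and $R\simeq\|w\|_{H^1}$. Reversing the sign of $B$ if necessary, we assume $\mu>0$.

\begin{lemma}\label{lem:four}
Let
\[
S=\int U'(v_1v_2-b_1b_2)\,dx,\qquad \cC=\int U'v_2\,\partial_2^{-1}b_1\,dx .
\]
Every weak solution satisfies, with $C$ independent of $\mu$ and $U$,
\begin{align}
&\tfrac12\ddt\|w\|^2+X^2=-S,\label{e1}\\
&\Big|\ddt\cC-\mu S\Big|\le CA(1+A+R)(X^2+Y^2),\label{e2}\\
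&\tfrac12\ddt R^2+Z^2\le CA(X^2+Y^2)+CRXZ,\label{e3}\\
&\mu Y^2\le\ddt\langle b,\partial_2v\rangle+\mu X^2+CAXY+C(1+R)YZ+CRZ^2.\label{e4}
\end{align}
\end{lemma}

\begin{proof}
We first justify the computations. Locally in time, $v_t\in L^\infty L^{4/3}$ and $b_t\in L^2L^2$, which suffices for \eqref{e1}, \eqref{e2} and \eqref{e4}.

For \eqref{e3}, note that $j\in L^2H^1$ and $j_t\in L^2H^{-1}$. The function $\omega\in L^\infty L^2$ is transported by a divergence-free field in $L^\infty H^1$, with a source in $L^1L^2$. By the renormalization theorem of DiPerna and Lions \cite{DL}, such a solution belongs to $C_tL^2$ and satisfies the $L^2$ energy identity.

Identity \eqref{e1} is the energy identity for \eqref{pert}.

To prove \eqref{e2}, put $a=\partial_2^{-1}b_1$. Then $\Delta a=-\tilde j$ and $\|a\|_{L^4}\lesssim X$. Since $b\cdot\nabla v_1-v\cdot\nabla b_1=\partial_2(b_2v_1-v_2b_1)$,
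\[
a_t-\mu v_1=-Ub_1-\tilde j+(b_2v_1-v_2b_1)^{\sim},
\qquad\text{so}\qquad
\|a_t-\mu v_1\|\lesssim(1+A+R)X .
\]
By \eqref{poin} and the boundedness of the Leray projection on $L^{4/3}$,
\[
\|v_t-\mu\partial_2b\|_{L^{4/3}}\lesssim AY+R(X+Y).
\]
The terms of $\ddt\cC$ containing $\mu$ add up to $\mu\int U'(v_1v_2+a\,\partial_2b_2)=\mu S$. In the other terms only $\tilde v_2$ is paired with $a_t$, and $\|\tilde v_2\|\lesssim Y$. This proves \eqref{e2}.

For \eqref{e3}, pair \eqref{vort} with $(\omega,j)$. The terms containing $B\cdot\nabla$ cancel. Using $\partial_1v_1=-\partial_2v_2$,
\[
\int U''v_1\omega=-\int U'''v_1\tilde v_2=O(AY^2).
\]
The other terms containing $U$ are $O(AX^2)$. The cubic term is at most $C\|\nabla v\|\|\nabla b\|_{L^4}^2\le CRXZ$.

For \eqref{e4}, pair the second equation of \eqref{pert} with $\partial_2v$ and write
\[
\langle b_t,\partial_2v\rangle=\ddt\langle b,\partial_2v\rangle+\langle\partial_2b,v_t\rangle .
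\]
The first equation of \eqref{pert} and \eqref{poin} give
\[
\langle\partial_2b,v_t\rangle\le\mu X^2+CAXY+CRZ(X+Y).
\]
The remaining terms are bounded by $C(AX+Z+RZ)Y$.
\end{proof}

We now combine these inequalities to obtain nonlinear stability of shear flows.

\begin{proposition}\label{prop:stab}
There are absolute constants $c_0,c,C>0$ with the following property. Let $\mu\ge1$ and $A^2\le c_0\mu$. There is a functional $L\simeq\|w\|^2+\mu^{-1}R^2$ such that every weak solution satisfies
\begin{equation}\label{lyap}
\ddt L+c(X^2+Y^2)\le0\qquad\text{while }R\le c .
\end{equation}
Consequently, if $C\sqrt\mu\,R(t_1)<c$, then $R(t)\le C\sqrt\mu\,R(t_1)$ for all $t\ge t_1$.
\end{proposition}

\begin{proof}
We have $A(1+A)/\mu\le2\sqrt{c_0}$. For $R$ small, Lemma \ref{lem:four} and Young's inequality give
\begin{align*}
&\ddt\Big(\tfrac12\|w\|^2+\frac{\cC}{\mu}\Big)+X^2\le C\sqrt{c_0}\,(X^2+Y^2),\\
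&\frac1\mu\ddt R^2+\frac{Z^2}{\mu}\le C\sqrt{c_0}\,(X^2+Y^2),\\
&Y^2\le\frac2\mu\ddt\langle b,\partial_2v\rangle+C_1X^2+C_1\frac{Z^2}{\mu},
\end{align*}
with an absolute constant $C_1\ge1$. Put $\eta=1/(4C_1)$ and
\[
L=\tfrac12\|w\|^2+\frac{\cC}{\mu}+\frac{2\eta}{\mu}\Big(C_1R^2-\langle b,\partial_2v\rangle\Big).
\]
If $c_0$ is small, the three inequalities give \eqref{lyap}.

Since $|\cC|\le\sqrt{c_0}\,\mu\|w\|^2$ and $2|\langle b,\partial_2v\rangle|\le R^2$, the functional $L$ has the stated size. In particular $\mu^{-1}R^2\lesssim L\lesssim R^2$. The last assertion follows by continuity of $R$.
\end{proof}

For higher derivatives, fix an integer $s\ge3$ and a weight $0<\theta\le1$. Define
\[
\cN^2=\sum_{|\alpha|\le s-1}\theta^{2\alpha_1}\big(\|\partial^\alpha\omega\|^2+\|\partial^\alpha j\|^2\big),
\qquad A_s=1+\|U\|_{W^{s+1,\infty}} .
\]
Then $\theta^{s}\|w\|_{H^s}\lesssim\cN\lesssim\|w\|_{H^s}$.

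\begin{lemma}\label{lem:weight}
Classical solutions satisfy, with $C=C(s)$ independent of $\mu$,
\[
\ddt\cN^2\le C\big(\theta A_s+\theta^{-2s}\|\nabla w\|_{L^\infty}\big)\cN^2+C(A_s/\theta)^{C}R^2 .
\]
\end{lemma}

\begin{proof}
Apply $\partial^\alpha$ to \eqref{vort} and pair with $\theta^{2\alpha_1}\partial^\alpha(\omega,j)$. The terms containing $\mu$ cancel, as do the top-order transport terms. The diffusion controls $c\,\theta^{2s}\|b\|_{H^{s+1}}^2$. By Moser's inequality, the terms cubic in $w$ are at most
\[
C\|\nabla w\|_{L^\infty}\|w\|_{H^s}^2\le C\theta^{-2s}\|\nabla w\|_{L^\infty}\cN^2 .
\]

The commutator $[\partial^\alpha,U\partial_2]$ is a sum of terms $U^{(k)}\partial_1^{\alpha_1-k}\partial_2^{\alpha_2+1}$ with $k\ge1$. Each has order at most $s-1$ and has lost $k$ derivatives in $x_1$. It therefore contributes at most $C\theta^kA_s\cN^2$.

The remaining linear terms contribute at most $CA_s\|w\|_{H^{s-1}}\cN+CA_s\|b\|_{H^s}^2$. For $0<\gamma\le1$ we have
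\[
\|w\|_{H^{s-1}}\le\gamma\|w\|_{H^s}+C\gamma^{-C}R,\qquad
\|b\|_{H^s}\le\gamma\|b\|_{H^{s+1}}+C\gamma^{-C}R .
\]
Take $\gamma=c\,\theta^{s+1}/A_s$. The first term is then bounded as claimed, and the top-order part of the second is absorbed by the diffusion.
\end{proof}

\begin{proposition}\label{prop:long}
There are absolute constants $\kappa\in(0,\frac1{14}]$ and $\delta_0>0$ with the following property. Let $\mu\ge1$ and $A^2\le c_0\mu$. Suppose that the solution is classical at time $t_1$ and that
\[
\|w(t_1)\|_{H^3}\le\delta\le\min(\delta_0,\mu^{-1/\kappa}).
\]
Then it remains classical on $[t_1,t_1+\delta^{-\kappa}]$. Every weak continuation satisfies $\|w(t)\|_{H^1}\le C\sqrt\mu\,\delta$ for all $t\ge t_1$.
\end{proposition}

\begin{proof}
The second assertion is Proposition \ref{prop:stab}.

For the first, let $T=\delta^{-\kappa}$. Then $\mu\le T$ and $A_3\le CT$. Apply Lemma \ref{lem:weight} with $s=3$ and $\theta=T^{-2}$. As long as $\|w\|_{H^3}\le T^{-13}$, it gives
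\[
\ddt\cN^2\le\frac CT\cN^2+CT^{C}\delta^2 .
\]
Hence $\|w\|_{H^3}\le T^{C_2}\delta=T^{C_2-1/\kappa}$ for $t\le t_1+T$, where $C_2$ is an absolute constant and $T$ is large. Choosing $1/\kappa=C_2+14$ improves the assumed bound. Since $H^3$ controls $\|\nabla w\|_{L^\infty}$, the solution continues to time $t_1+T$.
\end{proof}

\section{Energy estimate and the proof of main results}

By Proposition \ref{prop:long}, it remains to show that the solution comes very close to some shear flow. Write $z=(u,b)$. We shall use the standard estimate
\begin{equation}\label{Hs}
\ddt\|z\|_{H^s}^2\le C_s\|\nabla z\|_{L^\infty}\|z\|_{H^s}^2 ,
\end{equation}
whose constant does not depend on $\mu$. We shall also use the averaged equations. Since $\bar u_1=\bar b_1=0$, they read
\begin{equation}\label{mean}
\partial_t\bar u_2=-\partial_1\overline{(u_1\tilde u_2-b_1\tilde b_2)},\qquad
\partial_t\bar b_2-\partial_1^2\bar b_2=-\partial_1\overline{(u_1\tilde b_2-b_1\tilde u_2)} .
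\end{equation}

\subsection{\textit{A priori} estimate in a strong field}

Fix smooth data, an integer $s\ge20$ and $K\ge1$. Put
\[
\Lambda=\mu^{1/100},\qquad T_1=K\log\mu .
\]
In this subsection constants may depend on $s$, $K$ and the data, but not on $\mu$, and $\mu$ is large. We work on an interval $[0,T]\subset[0,T_1]$ on which
\begin{equation}\label{boot}
\|z(t)\|_{H^s}\le\Lambda .
\end{equation}
Let $h(t)=\|\tilde z(t)\|+\Lambda^{1-s}$, which is bounded by the energy inequality. Splitting frequencies at $\Lambda$ gives
\begin{equation}\label{split}
\|\tilde z\|_{H^m}\le C\Lambda^mh,\qquad 0\le m\le s .
\end{equation}

The Els\"asser variables $z^\pm=\tilde u\pm\tilde b$ and $\bar z^\pm=\bar u\pm\bar b$ satisfy
\begin{equation}\label{els}
\partial_tz^\pm\mp\mu\partial_2z^\pm+\bar z_2^\mp\partial_2z^\pm
+\big(z^\mp\cdot\nabla(\bar z^\pm+z^\pm)\big)^\sim+\nabla\tilde p=\tfrac12\Delta(z^\pm-z^\mp).
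\end{equation}
Every quadratic term here contains a factor $z^+$ or $z^-$. By \eqref{boot}, \eqref{split} and \eqref{mean}, it follows that
\begin{equation}\label{F}
\partial_tz^\pm=\pm\mu\partial_2z^\pm+F^\pm,\qquad
\|F^\pm\|_{H^{10}}\le C\Lambda^{13}h,\qquad
\|F^\pm\|_{H^{10}}+\|\partial_t\bar z\|_{H^{10}}\le C\Lambda^2 .
\end{equation}

\begin{lemma}\label{lem:osc}
Consider only derivatives of order at most $8$. Let $g$ be a derivative of a component of $z^\mp$. Let $f$ be a derivative of a component of $z^\pm$, possibly multiplied by one more derivative of a component of $z^\pm$ or of $\bar z$. Then
\[
\overline{fg}=\partial_tG+H,\qquad\|G\|_{L^\infty}+\|H\|_{L^\infty}\le\mu^{-2/3}h^2 .
\]
\end{lemma}

\begin{proof}
Since $\partial_2\bar z=0$, the product rule and \eqref{F} give
\[
\partial_tf=\pm\mu\partial_2f+f_1,\qquad \partial_t\partial_2^{-1}g=\mp\mu g+g_1,
\]
with the bounds
\[
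\|f\|_{L^\infty}\le C\Lambda^{11}h,\quad\|f_1\|_{L^\infty}\le C\Lambda^{14}h,\quad
\|g\|_{L^\infty}\le C\Lambda^{10}h,\quad\|g_1\|_{L^\infty}\le C\Lambda^{13}h .
\]
Integrating by parts in $x_2$,
\[
\partial_t\overline{f\,\partial_2^{-1}g}=\mp2\mu\,\overline{fg}+\overline{f_1\partial_2^{-1}g+fg_1}.
\]
Divide by $2\mu$ and use $C\Lambda^{24}\mu^{-1}\le\mu^{-2/3}$.
\end{proof}

\begin{lemma}\label{lem:decay}
Under \eqref{boot},
\begin{gather}
\|\bar u(t)-\bar u_0\|_{H^5}+\|\bar b(t)-e^{t\partial_1^2}\bar b_0\|_{H^5}\le\mu^{-1/2},\label{frozen}\\
\|\tilde z(t)\|_{H^3}+\|\bar b(t)\|_{H^3}\le C\big(e^{-t/8}+\Lambda^{1-s}\big).\label{decay}
\end{gather}
\end{lemma}

\begin{proof}
Both fluxes in \eqref{mean} are linear combinations of $\overline{z_1^+z_2^-}$ and $\overline{z_1^-z_2^+}$. By Lemma \ref{lem:osc} and Leibniz's rule, each has the form $\partial_tG+H$, with $G$ and $H$ of size $O(\mu^{-2/3})$ in $W^{8,\infty}$.

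Integrate the equations for $\bar u_2+\partial_1G$ and $\bar b_2+\partial_1G$, each with its own $G$. The left side of \eqref{frozen} is then at most $C\mu^{-2/3}(1+T_1)$. This proves \eqref{frozen}, and shows that $\|\bar z\|_{W^{4,\infty}}\le C$.

For $m=0$ and $m=3$ put
\[
E_m=\sum_\pm\|z^\pm\|_{H^m}^2,\qquad D_m=\sum_\pm\|\nabla z^\pm\|_{H^m}^2\ge E_m .
\]
Take the $H^m$ product of \eqref{els} with $z^\pm$. The pressure and the term containing $\mu$ drop out. The terms coming from $z^\mp\cdot\nabla(\bar z^\pm+z^\pm)$ and $\Delta z^\mp$ are all covered by Lemma \ref{lem:osc}. The term $\bar z_2^\mp\partial_2z^\pm$ contributes nothing if $m=0$, and a commutator bounded by $CE_3$ if $m=3$. Therefore
\[
\ddt(E_0-G_0)+D_0\le C\mu^{-2/3}h^2,\qquad
\ddt(E_3-G_3)+D_3\le CE_3+C\mu^{-2/3}h^2,
\]
where $|G_m|\le C\mu^{-2/3}h^2$.

Since $h^2\le CE_0+2\Lambda^{2-2s}$, the first inequality gives
\[
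E_0\le C(e^{-t/2}+\Lambda^{2-2s}).
\]
In the second, interpolation gives $CE_3\le\frac12D_3+C'E_0$. Hence
\[
E_3\le C(e^{-t/4}+\Lambda^{2-2s}).
\]
Finally, the flux in the heat equation for $\bar b_2$ is at most $CE_3$ in $H^3$. So
\[
\ddt\|\bar b\|_{H^3}^2+\|\bar b\|_{H^3}^2\le CE_3^2,
\]
which completes the proof of \eqref{decay}.
\end{proof}

\begin{lemma}\label{lem:close}
If $\mu$ is large, the classical solution exists on $[0,T_1]$ and satisfies \eqref{boot} there.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:weight} with the smooth profile $U=\bar u_{0,2}$. Under \eqref{boot}, Lemma \ref{lem:decay} gives
\[
R\le C,\qquad\|\nabla w\|_{L^\infty}\le C(e^{-t/8}+\mu^{-1/2}).
\]
In particular $\int_0^T\|\nabla w\|_{L^\infty}\,dt\le C$.

Choose $\theta$, independently of $\mu$, so small that $C(s)\theta A_sK\le1/200$, where $C(s)$ is the constant in Lemma \ref{lem:weight}. Gr\"onwall's inequality yields
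\[
\|z(t)\|_{H^s}^2\le C(1+T_1)\mu^{1/200}\le\Lambda^2/4 .
\]
This improves \eqref{boot}, and a continuity argument concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Choose $K$ and $s$ so that $K/8$ and $(s-1)/100$ both exceed $(N+1)/\kappa$. By Lemmas \ref{lem:decay} and \ref{lem:close}, the profile $U=\bar u_2(T_1)$ satisfies
\[
\|Ue_2-\bar u_0\|_{H^5}\le\mu^{-1/2},\qquad
\|u(T_1)-Ue_2\|_{H^3}+\|b(T_1)\|_{H^3}\le\delta:=\mu^{-(N+1)/\kappa}
\]
for large $\mu$. The norm $A$ is bounded independently of $\mu$, so $A^2\le c_0\mu$. Proposition \ref{prop:long} with $t_1=T_1$ gives (i) and (ii).

Now assume \eqref{sym}. By uniqueness the symmetry persists, so $\bar u=0$ and $U=0$. Interpolation with \eqref{boot} gives $\delta_6:=\|z(T_1)\|_{H^6}\le\mu^{-1}$.

Suppose that $\|z\|_{H^6}\le2\delta_6$ on some interval starting at $T_1$. Since $\bar u=0$, \eqref{poin} gives $\|z\|^2\lesssim X^2+Y^2$. Also
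\[
L\lesssim\|z\|_{H^1}^2\lesssim\|z\|^{5/3}\delta_6^{1/3}.
\]
So \eqref{lyap} becomes $\ddt L\le-c\,\delta_6^{-2/5}L^{6/5}$, and therefore $L\le C\delta_6^2(1+t-T_1)^{-5}$. Interpolating between $H^1$ and $H^6$,
\[
\|z(t)\|_{H^3}\le C\mu^{3/10}\delta_6(1+t-T_1)^{-3/2}.
\]
The time integral of the right side is $O(\mu^{-7/10})$. By \eqref{Hs}, the assumed $H^6$ bound is improved. It therefore holds for all time, which proves (iii).\qed

\subsection{Proof of Theorem \ref{thm2}}

Let $T_1=c_1/\epsilon$, where $c_1\le1$ is small. In case (a), \eqref{Hs} gives $\|z\|_{H^s}\le2\epsilon$ on $[0,T_1]$.

In case (b), let $W=\sum_k|k|e^{\sigma(t)|k|}|\hat z(k)|$. The linear part of \eqref{sys} does not increase $|\hat z(k)|$. Also $|p+q|\le2|p||q|$ for nonzero $p,q\in\mathbb Z^2$. Hence
\[
\ddt W\le(\dot\sigma+CW)\sum_k|k|^2e^{\sigma|k|}|\hat z(k)| .
\]
With $\sigma=1-2C\epsilon t$ we obtain $W\le\epsilon$ and $\sigma\ge\frac12$ on $[0,T_1]$.

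In both cases $\|z\|_{H^6}\le C\epsilon$ on $[0,T_1]$. Put $\Lambda=\epsilon^{-1/3}$. The $H^1$ norm of the part of $z$ with frequencies above $\Lambda$ is at most
\[
\varrho=C\epsilon^{(s+2)/3}\ \text{ in case (a)},\qquad
\varrho=Ce^{-\Lambda/2}\ \text{ in case (b)}.
\]

For a small absolute constant $\eta$, define
\[
\cE=\|\nabla\tilde u\|^2+\|\nabla\tilde b\|^2-\eta\langle\tilde b,\partial_2\tilde u\rangle\simeq\|\tilde z\|_{H^1}^2 .
\]
The linear terms of \eqref{sys} contribute to $\ddt\cE$ the amount
\[
-2\|\Delta\tilde b\|^2-\eta\big(\|\partial_2u\|^2-\|\partial_2b\|^2+\langle\Delta\tilde b,\partial_2u\rangle\big)\le-c\|\tilde z\|^2 .
\]
In the equation for $\tilde z$, every quadratic term contains a factor $\tilde z$. After the usual cancellation of the top-order transport terms, these terms contribute at most $C\|z\|_{W^{2,\infty}}\cE\le C\epsilon\cE$.

Splitting frequencies at $\Lambda$ gives $\Lambda^2\|\tilde z\|^2\ge c\cE-C\varrho^2$. Since $\epsilon\ll\Lambda^{-2}$, we arrive at
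\[
\ddt\cE+c\Lambda^{-2}\cE\le C\Lambda^{-2}\varrho^2 .
\]
Thus $\cE\le C(e^{-c\epsilon^{-1/3}}+\varrho^2)$ on $[T_1/2,T_1]$. The flux in the equation for $\bar b_2$ in \eqref{mean} is at most $C\cE$ in $L^2$. So $\|\bar b(T_1)\|$ obeys the same bound.

Let $U=\bar u_2(T_1)$, so that $A\le C\epsilon$. Interpolating between $L^2$ and $H^6$,
\[
\|w(T_1)\|_{H^3}\le C\epsilon^{1/2}\big(e^{-c\epsilon^{-1/3}}+\varrho\big)^{1/2}.
\]
In case (a) the right side is $O(\epsilon^{(s+5)/6})$. In case (b) it is $O(e^{-c'\epsilon^{-1/3}})$ for an absolute constant $c'>0$. If the constant $c$ in the theorem is small enough, it is $o(\delta_*)$ in both cases. Proposition \ref{prop:long} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm3}}

Use Lemma \ref{lem:four} with $U=0$. By \eqref{e1}, $\|z\|$ is nonincreasing and $\int_0^\infty X^2\,dt<\infty$. By \eqref{e3},
\[
\ddt R^2+Z^2\le CX^2R^2 .
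\]
So $R$ is bounded and $\int_0^\infty Z^2\,dt<\infty$, which is the $H^1$ estimate of \cite{LZ,CW}. Integrating \eqref{e4} and using Young's inequality, we obtain
\begin{equation}\label{Yint}
\int_0^\infty\|\partial_2u\|^2\,dt<\infty .
\end{equation}

By \eqref{poin}, the first flux in \eqref{mean} is bounded in $L^1(\T)$ by $C(X^2+Y^2)$, which is integrable in time. Hence $\bar u_2(t)$ converges in $H^{-2}$. Being bounded in $H^1$, it converges in $L^2$ to some $U_\infty\in H^1(\T)$.

The function
\[
\|\tilde u\|^2+\|b\|^2=\|z\|^2-\|\bar u\|^2
\]
therefore has a limit as $t\to\infty$. It is integrable in time, so the limit is zero. Interpolation with the $H^1$ bound gives convergence in $H^\sigma$ for $\sigma<1$.\qed

\begin{remark}
The proof of \eqref{Yint} uses only the bound for $\|v_1\|_{H^1}$ and the second inequality in \eqref{poin}. Both hold in any orthonormal frame. So $\int_0^\infty\|e\cdot\nabla u\|^2\,dt<\infty$ for a mean field $\mu e$ in any direction $e$.

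If $e$ has irrational slope, compactness then gives a sequence of times along which $(u,b)\to0$ in $L^2$. Since the energy is monotone, every weak solution converges to the equilibrium. No Diophantine condition and no smallness are needed for this.
\end{remark}

\end{document}
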